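# A rank criterion and a short proof of the Fuhlbrück–Köbler–Verbitsky theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuhlbrück, Köbler and Verbitsky proved that separability of coherent configurations with fibers of size at most 4 is decidable in ⊕L. They deduced a polynomial-time test for whether the 2-dimensional Weisfeiler–Leman algorithm identifies a graph of color multiplicity at most 4. We give a short, elementary proof of both results. We show that such a configuration is separable if and only if one explicit matrix over $\mathbb F_2$, with three ones in each row, has linearly independent rows. This also lowers the running time for graphs from $O(n^{2+\omega})$ to $O(n^3\log n)$ and shows that the separability problem is ⊕L-complete.

## 1. Introduction

The 2-dimensional Weisfeiler–Leman algorithm (2-WL) *identifies* a graph if it distinguishes it from every non-isomorphic graph. The *color multiplicity* of a graph is the largest number of vertices of one color. We reprove the following result.

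**Theorem 1** (Fuhlbrück, Köbler and Verbitsky [7, Theorems 1.1 and 1.2]).

1. *Deciding whether a coherent configuration with fibers of size at most 4 is separable is in* ⊕L.
2. *Deciding whether 2-WL identifies a graph of color multiplicity at most 4 is in* P. *The graph may be directed and may have colored edges.*

**Previous proofs.** The proof in [7] uses three "cut-down" lemmas to delete matchings, two-point fibers and 8-cycles. It then finds generators for a group of algebraic automorphisms of the remaining configuration, and tests each generator with the isomorphism algorithm of Arvind and Köbler [1]. For graphs, this takes time $O(n^{2+\omega})$, where $\omega$ is the matrix multiplication exponent, or randomized time $O(n^4\log^2 n)$. (Bounds and numbering from [7] refer to its arXiv version.)

Lichter, Raßmann and Schweitzer [10] prove part 2 for every fixed dimension of the algorithm and color multiplicity at most 5. They also show that the graph problem is P-hard. Their proof likewise deletes fibers, passes to algebraic automorphisms, and calls an isomorphism algorithm for bounded color classes.

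**What is new.** We prove directly that separability is a single rank condition (Theorem 2). Two-point fibers and 8-cycles turn out to contribute no equations, so they need not be deleted. This removes the two longest arguments of [7]. We also need no group of algebraic automorphisms, no decomposition into direct sums, and no isomorphism algorithm. To my knowledge, the general criterion, the $O(n^3\log n)$ bound and the ⊕L-hardness are new.

**What is borrowed.** The following ingredients are known, and all that we use from them is proved below.

- Lemma 3 is from [6, Lemma 9.4] and [7, Lemma 4.1].
- The local structure in Lemmas 4 and 5 appears in [7], and Lemma 6 is [7, Theorem 2.5].
- Our link classes are essentially the lines of the partial linear spaces in [11] and [7].
- Parity equations for isomorphism testing appear in [1] and [7, Section 12].
- The twist in Section 4 is the idea of Cai, Fürer and Immerman [3]; see also [5].

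Only two results are used without proof.

- **(E1)** Deciding whether the rows of a matrix over $\mathbb F_2$ are linearly independent is ⊕L-complete under logspace reductions, and ⊕L is closed under these reductions [2, 4, 8].
- **(E2)** The stable 2-WL partition of an $n$-vertex graph can be computed in time $O(n^3\log n)$ [9].

## 2. Definitions and the criterion

A *coherent configuration* is a coloring $c$ of $V\times V$, with $V$ finite, such that the color $k=c(u,v)$ determines

- whether $u=v$,
- the color $c(v,u)$, and
- for all colors $i,j$, the *intersection number* $p_{ij}^k=|\{w: c(u,w)=i,\ c(w,v)=j\}|$.

The *fibers* are the classes of points $v$ with the same loop color $c(v,v)$. The restriction of $c$ to a union of fibers is again a coherent configuration.

A *twin* of $c$ is a coherent configuration $c'$, on a set $V'$, with the same colors and the same intersection numbers. Isomorphisms and automorphisms always preserve colors. The configuration $c$ is *separable* if it is isomorphic to each of its twins. This is the usual definition, with the algebraic isomorphism used to name the colors of its target.

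Call a relation $R\subseteq V\times V$ *definable* if it is a union of color classes. In a twin, let $R'$ be the union of the classes with the same colors. We write $R^{\top}$ for the transpose and $RS$ for the composite of $R$ followed by $S$. We use two standard facts.

- **(F1)** Every color class lies in $X\times Y$ for some fibers $X,Y$. Every definable $R\subseteq X\times Y$ has constant out-degree on $X$ and constant in-degree on $Y$.
- **(F2)** Definable relations are closed under Boolean operations, transposition and composition, and $R\mapsto R'$ commutes with these operations. It takes the identity on a fiber $X$ to the identity on a fiber $X'$, and it preserves degrees. In particular, $|X'|=|X|$ and $|R'|=|R|$.

Both hold because everything mentioned can be read off the intersection numbers. A color $e$ is a loop color if and only if $p_{ej}^k=0$ whenever $j\ne k$. If $e,f$ are the loop colors of $X,Y$, then a pair of color $i$ lies in $X\times Y$ if and only if $p_{ei}^i=p_{if}^i=1$. In that case the transpose of $i$ is the only $j$ with $p_{ij}^e>0$, and this number is the out-degree of $i$. Finally, the composite of two colors $i,j$ consists of the colors $k$ with $p_{ij}^k>0$.

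Two fibers are *duplicates* if some definable relation is a bijection between them. By (F2), this is an equivalence relation. A configuration is *reduced* if no two distinct fibers are duplicates. Lemma 3 will show that it suffices to treat reduced configurations.

### Splits and links

A *split* of a fiber $X$ is a partition of $X$ into two equal halves whose equivalence relation is definable. Number the halves of each split 0 and 1, once and for all, and regard the split as a function $s:X\to\mathbb F_2$. For splits $s$ of $X$ and $t$ of $Y$, put
$$L_{st}=\{(x,y)\in X\times Y: s(x)=t(y)\}.$$
Call $s$ and $t$ *linked* if $L_{st}$ is definable. This is an equivalence relation, since $L_{st}^{\top}=L_{ts}$ and $L_{rs}L_{st}=L_{rt}$. Its classes are the *link classes*. Distinct splits $s,t$ of one fiber are never linked, because $L_{st}$ contains some but not all loops of that fiber.

A four-point set has three partitions into halves. If two of them are splits, then so is the third, by Boolean operations. Hence a fiber of size at most 4 has 0, 1 or 3 splits. Call it a *Klein fiber* if it has three.

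Let $A$ be the matrix over $\mathbb F_2$ with one row for each Klein fiber and one column for each link class. The row of $X$ has ones exactly at the classes of the three splits of $X$.

**Theorem 2.** *A reduced coherent configuration with fibers of size at most 4 is separable if and only if the rows of $A$ are linearly independent over $\mathbb F_2$.*

An empty set of rows counts as independent.

## 3. Three lemmas

**Lemma 3.** *Let $W$ be the union of one fiber from each class of duplicates. Then $c$ is separable if and only if its restriction $d$ to $W$ is separable.*

*Proof.* For each fiber $X$, choose a definable bijection $\pi_X$ onto its representative $\bar X\subseteq W$, taking the identity if $X=\bar X$. Let $\pi:V\to W$ be the union of these maps. By (F2), $R\mapsto\pi_XR\,\pi_Y^{\top}$ is an inclusion-preserving bijection from the definable subsets of $\bar X\times\bar Y$ to those of $X\times Y$. It therefore matches color classes with color classes, and we may name the colors of $c$ so that
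$$c(u,v)=\bigl(X,\,Y,\,d(\pi u,\pi v)\bigr)\qquad(u\in X,\ v\in Y).\tag{1}$$

Suppose $d$ is separable, and let $c'$ be a twin of $c$. By (F2), $c'$ is given by the same formula from $\pi'$ and a twin $d'$ of $d$. An isomorphism $\varphi$ from $d$ to $d'$ then extends to one from $c$ to $c'$: send $u\in X$ to $(\pi'_X)^{-1}(\varphi(\pi u))$.

Suppose $c$ is separable, and let $d'$ be a twin of $d$. For each fiber $X\not\subseteq W$, add a new copy $X'$ of $\bar X'$. Let $\pi'$ send each copy to its original and fix the old points, and define $c'$ as in (1). Then $c'$ is a twin of $c$: in both colorings, the intersection numbers for fibers $X,Y,Z$ are those of $d$ for $\bar X,\bar Y,\bar Z$. An isomorphism from $c$ to $c'$ restricts to one from $d$ to $d'$. ∎

Until the end of Section 4, $c$ is reduced and has fibers of size at most 4.

**Lemma 4.** *For distinct fibers $X,Y$, one of the following holds.*

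- **(a)** *$X\times Y$ is one color class.*
- **(b)** *$X\times Y$ has two color classes, $L_{st}$ and its complement, for some splits $s$ of $X$ and $t$ of $Y$.*
- **(c)** *There is an 8-cycle alternating between $X$ and $Y$ such that the color classes in each of $X\times X$, $X\times Y$ and $Y\times Y$ are the distance relations of the cycle. We then call $X\cup Y$ an* octagon.

*Moreover, distinct octagons are disjoint.*

*Proof.* Assume that $|X|\le|Y|$ and that (a) fails. Let $R$ be a smallest color class in $X\times Y$, viewed as a bipartite graph with degree $a$ on $X$ and degree $b$ on $Y$. Then
$$a|X|=b|Y|\qquad\text{and}\qquad 1\le b\le a\le |Y|/2\le2.$$
Since $R$ is not a bijection, $a=2$ and $|Y|=4$. Thus $R$ is half of $X\times Y$, and by minimality its complement is the only other color class.

If $b=1$, then $R$ consists of two disjoint stars. If $b=2$, it consists of two 4-cycles or of one 8-cycle. In the first two cases $R$ is a disjoint union of two complete bipartite graphs. Then $RR^{\top}$ and $R^{\top}R$ define splits, and (b) holds.

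Let $R$ be an 8-cycle. Its distance relations are definable by (F2). Distances 1 and 3 give the two color classes of $X\times Y$. Within $X$, distances 0 and 4 have degree one, so each is a color class. If distance 2 were not a color class, it would contain a class $P$ of degree one. Then $R\cap PR$ would join each $x$ only to the midpoint of $x$ and $P(x)$. This would be a nonempty proper definable subset of $R$, which is impossible. The same argument applies to $Y$, so (c) holds.

Finally, let $X\cup Y$ and $X\cup Z$ be octagons. The only color class of degree two in $X$ is a 4-cycle. Each of its edges is the neighborhood of exactly one point of $Y$ and of exactly one point of $Z$. So the relation "$y$ and $z$ have two common neighbors in $X$" is a bijection from $Y$ to $Z$. It is definable, since the number of common neighbors is an intersection number. Hence $Y=Z$. ∎

The relation $L_{st}$ is disconnected, and it determines $s$ and $t$, as does its complement. So Lemma 4 has the following consequence.

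> **(U)** Between two distinct fibers there is exactly one linked pair of splits in case (b), and none in the other cases.

The *blocks* are the octagons and the fibers that lie in no octagon. They partition $V$, and only cases (a) and (b) occur between different blocks. Each fiber of an octagon has just one split, into antipodal pairs. In particular, every Klein fiber is a block. An automorphism of a block *flips* a split if it exchanges its two halves.

**Lemma 5.** *Let $B$ be a block.*

1. *In every twin, the corresponding set $B'$ is isomorphic to $B$.*
2. *If $B$ is a Klein fiber, the sets of splits flipped by automorphisms of $B$ are exactly the sets of even size. For any other block, every set of its splits occurs in this way.*

*Proof.* Let $B=X\cup Y$ be an octagon with cycle $R$. By (F2), $R'$ is a connected 2-regular graph on eight points, and its distance relations correspond to those of $R$. So every isomorphism of the two cycles that takes $X$ to $X'$ preserves colors. Number the cycle $R$ by $\mathbb Z_8$. The two splits are $\{0,4\,|\,2,6\}$ and $\{1,5\,|\,3,7\}$. The reflection $i\mapsto2-i$ flips only the first, and $i\mapsto-i$ flips only the second. This proves both parts for octagons.

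Now let $B$ be a fiber. We claim that any $x\in B$ can be sent to any $x'\in B'$ by an isomorphism. The degrees of the non-loop colors sum to at most 3, so there are three cases.

- There is at most one non-loop color. Then any bijection with $x\mapsto x'$ works.
- The degrees are 1 and 2. Transposition preserves degrees within a fiber, so these colors are a perfect matching and its complement, in both $B$ and $B'$. Take any bijection with $x\mapsto x'$ that respects the matchings.
- Every color class $P$ is a permutation of $B$. Send $P(x)$ to $P'(x')$ for every $P$. This preserves colors, because $(P(x),Q(x))$ lies in the color class $P^{\top}Q$ and its image lies in $(P^{\top}Q)'$.

This proves part 1. Taking $B'=B$ shows that the automorphisms of $B$ act transitively, which proves part 2 if $B$ has at most one split. If $B$ is a Klein fiber, its automorphisms are the identity and the three double transpositions. These flip no split and the three pairs of splits, respectively. ∎

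## 4. Proof of Theorem 2

We attach a vector $b$ to each twin so that the twin is isomorphic to $c$ exactly when $Az=b$ is solvable. We then show that every unit vector $b$ arises from some twin.

**Step 1: numbering the halves in a twin.** Let $c'$ be a twin. We find a function $s':X'\to\mathbb F_2$ for each split $s$ of each fiber $X$ such that
$$L_{st}'=\{(x,y):s'(x)=t'(y)\}\qquad\text{for all linked }s,t.\tag{2}$$
In each link class fix a split $r$, say of the fiber $Z$, and a point $w_0\in Z'$. For $s$ in this class, put $s'(x)=0$ if $(w_0,x)\in L'_{rs}$, and $s'(x)=1$ otherwise.

Let $s,t$ be splits of $X,Y$ in this class. Every triple $(w,x,y)\in Z\times X\times Y$ satisfies an odd number of the conditions
$$(w,x)\in L_{rs},\qquad (w,y)\in L_{rt},\qquad (x,y)\in L_{st}.$$
The same colored triangles occur in $c$ and $c'$, so this also holds in $c'$. Taking $w=w_0$ gives (2).

**Step 2: the linear system.** Fix any functions $s'$ that satisfy (2). Call a bijection $\varphi:V\to V'$ *blockwise* if it maps every block $B$ isomorphically onto $B'$. Every isomorphism is blockwise, and blockwise maps exist by Lemma 5(1).

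A blockwise map $\varphi$ takes $L_{ss}$ to $L'_{ss}$. Hence
$$\varepsilon_s(\varphi)=s(x)+s'(\varphi x)$$
does not depend on $x$. By (2), for linked $s,t$ the map $\varphi$ takes $L_{st}$ to $L'_{st}$ if and only if $\varepsilon_s(\varphi)=\varepsilon_t(\varphi)$. Only cases (a) and (b) occur between different blocks. So *$\varphi$ is an isomorphism if and only if $\varepsilon(\varphi)$ is constant on every link class.*

Fix one blockwise map $\varphi_0$. For each Klein fiber $X$, let $b_X$ be the sum of $\varepsilon_s(\varphi_0)$ over the three splits $s$ of $X$. The other blockwise maps arise by composing $\varphi_0$ with an automorphism of each block, and this changes $\varepsilon_s$ exactly when $s$ is flipped. By Lemma 5(2), the vectors $\varepsilon(\varphi)$ are therefore exactly the vectors $\varepsilon$ with
$$\sum_{s\text{ a split of }X}\varepsilon_s=b_X\qquad\text{for every Klein fiber }X.$$
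Writing $z$ for the values of $\varepsilon$ on the link classes, we conclude that
$$c'\cong c\iff Az=b\text{ has a solution}.\tag{3}$$
If the rows of $A$ are independent, then $Az=b$ is solvable for every $b$, so $c$ is separable.

**Step 3: a twist.** Suppose the rows are dependent. Then the image of $A$ misses some unit vector $e_X$, where $X$ is a Klein fiber. Choose a split $s$ of $X$. For every fiber $Y\neq X$ that has a split linked to $s$, exchange the two colors of $X\times Y$, and likewise those of $Y\times X$. Call the resulting coloring $c'$.

We claim that $c'$ is a twin. Each color stays in its product of two fibers, and each intersection number concerns at most three fibers. So it suffices to show that $c$ and $c'$ are isomorphic on every union of at most three fibers. If $X$ is not among these fibers, the two colorings agree. Otherwise, by (U), the set $S$ of splits of $X$ that are linked to the other chosen fibers has at most two elements. By Lemma 5(2), some automorphism of $X$ flips $s$ if $s\in S$ and flips no other member of $S$, since a split outside $S$ can make the number of flips even. Extended by the identity, this automorphism is the required isomorphism.

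For this twin, (2) holds with $s'=s+1$ and $t'=t$ for all splits $t\ne s$. The identity map is blockwise and gives $b=e_X$. By (3), $c'\not\cong c$, so $c$ is not separable. ∎

## 5. Proof of Theorem 1

**Part 1.** By (F1), whether two fibers are duplicates, whether a partition is a split, and whether two splits are linked can each be decided by comparing colors on at most eight points.

Keep a fiber if it has no earlier duplicate in the input order. Among the splits of the kept fibers, represent each link class by its first member. This constructs the matrix $A$ of the reduced configuration in logarithmic space, or alternatively in time $O(n^2)$, where $n=|V|$. Lemma 3, Theorem 2 and (E1) now give part 1.

**Part 2.** Regard a graph $G$ as a coloring $g$ of $V\times V$, with the vertex colors on the loops and a separate color for non-edges. The algorithm 2-WL computes
$$g_0(u,v)=\bigl(g(u,v),\,g(v,u),\,[u=v]\bigr),$$
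$$g_{i+1}(u,v)=\bigl(g_i(u,v),\ \{\!\{(g_i(u,w),g_i(w,v)):w\in V\}\!\}\bigr).$$
It fails to distinguish $G$ from a graph $H$ with coloring $h$, written $G\equiv H$, if $g_i$ and $h_i$ have the same multiset of values for every $i$. After $m=n^2$ rounds the partition into color classes is stable. So $c=g_m$ is a coherent configuration, and each of its fibers lies in a vertex color class of $G$.

**Lemma 6.** *2-WL identifies $G$ if and only if $c$ is separable.*

*Proof.* Let $c$ be separable and $H\equiv G$. The colors of round $m+1$ record the intersection numbers of round $m$, so $h_m$ is a twin of $c$. An isomorphism from $c$ to $h_m$ is an isomorphism from $G$ to $H$.

Conversely, let $G$ be identified and let $c'$ be a twin of $c$. Write $g=F\circ c$ and $g_i=F_i\circ c$ for all $i$. Define $H$ by $h=F\circ c'$. By (F2), $h_0=F_0\circ c'$, and $H$ is undirected if $G$ is. Since $F_{i+1}$ is determined by $F_i$ and the intersection numbers, induction gives $h_i=F_i\circ c'$ for all $i$. Corresponding color classes of $c$ and $c'$ have equal size, so $H\equiv G$. Hence there is an isomorphism from $G$ to $H$, and it carries $g_m=c$ to $h_m=c'$. ∎

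To decide whether $G$ is identified, compute $c$ by (E2), construct $A$ as in part 1, and apply Gaussian elimination. The matrix has at most $n$ rows and at most $n$ columns, so the total time is $O(n^3\log n)$. This completes the proof of Theorem 1. ∎

## 6. Further consequences

Nothing in this section is needed for Theorem 1.

### Special cases

Several results of [7, Sections 8, 9 and 11] can be read off Theorem 2.

- By (U), the rows of $A$ are distinct. They have odd weight, so a dependency needs at least four rows. Hence every configuration with fibers of size at most 4 and at most 15 points is separable.
- For the Cai–Fürer–Immerman configurations, $A$ is the vertex–edge incidence matrix of a cubic graph. Its rows sum to zero, so these configurations are not separable.
- For the cyclic $(n_3)$-configurations of [7], $A$ is, up to transposition, the circulant matrix of $1+x^2+x^3$. It is singular exactly when this irreducible polynomial divides $x^n-1$, that is, when $7\mid n$.

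### Hardness

**Proposition 7.** *Separability of coherent configurations with fibers of size at most 4 is* ⊕L-*complete.*

*Proof.* Let $\mathcal T$ be a family of 3-element sets, any two of which share at most one element. For $T\in\mathcal T$, let $X_T$ be the set of the four even-weight vectors in $\mathbb F_2^T$. Give $(x,y)\in X_T\times X_U$ the color $\bigl(T,U,(x+y)|_{T\cap U}\bigr)$.

To check coherence, count the points $w\in X_Q$ for which $(x,w)$ and $(w,y)$ have prescribed colors. If $Q\in\{T,U\}$, one condition determines $w$, and the color of $(x,y)$ decides whether the other holds. Otherwise each condition prescribes at most one coordinate of $w$. Two different coordinates can be prescribed freely. If the coordinates coincide, the color of $(x,y)$ decides whether the prescriptions agree. In every case the count depends only on the colors.

This configuration is reduced, its splits are the coordinates, and its matrix $A$ is the incidence matrix of $\mathcal T$.

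Now let $M$ be any matrix over $\mathbb F_2$. For each row, take a new copy of $K_4$ and subdivide one of its edges with one vertex for each 1 in the row. Every vertex yields a triple, consisting of its incident edges and, for a subdividing vertex, the column of its 1. Any two of these triples share at most one element.

Each edge lies in exactly two triples, and each subdivided copy of $K_4$ is connected. So a set of triples sums to zero if and only if it consists of entire copies whose rows of $M$ sum to zero. By Theorem 2, the resulting configuration is separable if and only if the rows of $M$ are independent. The construction takes logarithmic space, so (E1) gives hardness. ∎

### Fibers of size 5

**Proposition 8.** *Theorems 1 and 2, and the $O(n^3\log n)$ bound, remain true with the size bound 4 replaced by 5.*

*Proof.* A five-point fiber has no split. It suffices to show that it is always in case (a) of Lemma 4 and that it satisfies Lemma 5(1).

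If $|Y|=5$ in the proof of Lemma 4, then $a|X|=5b$ and $a\le2$. As $R$ is not a bijection, this forces $|X|=5$ and $a=b=2$. Lying in the same component of $R$ is a definable relation on $X$, so all components have equal size by (F1). Thus $R$ is a 10-cycle. Its distance-5 relation is a definable bijection from $X$ to $Y$, which is impossible in a reduced configuration.

Within a five-point fiber, the color classes of degree one form a group that acts freely, so there are one or five of them. The only case not covered by the proof of Lemma 5 is therefore that of two non-loop colors of degree two. If they were transposes of each other, all ten pairs of points would have the same number of common out-neighbors in the first color. This is impossible, because these ten numbers sum to 5. So the two colors are complementary pentagons, both in the fiber and in its twin. Any isomorphism of corresponding pentagons preserves all colors. ∎
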